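\documentclass[a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Generalized isometric embeddings through sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  H\'elein asked whether a covariantly closed $p$-form with values in a
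  Euclidean vector bundle becomes closed after a suitable isometric embedding of
  the bundle into a trivial one. Apart from Nash's theorem, the known answers
  are local and real analytic. We give smooth and global answers.
  Nondegenerate forms always have local solutions. On compact $m$-manifolds they
  always have global ones exactly when $p=1$, $p=m-1$, or $p=m-2$ with $m$ odd.
  In degree $m-1$, the degree of conservation laws, forms of rank at least two
  have local solutions, and they have global ones under a finiteness condition
  which holds for all real analytic data. Explicit examples show that the
  unrestricted question has a negative answer in every degree from $1$ to $m-1$.
\end{abstract}

\section*{Introduction}

\subsection*{Conservation laws and isometric embeddings}

Many equations of geometry say that a form $\varphi$, with values in a Euclidean
vector bundle $V$ with a metric connection $\nabla$, satisfies
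$d_\nabla\varphi=0$. For instance, a map $u$ between Riemannian manifolds is
harmonic when $d_\nabla(*du)=0$. Because of the connection, such an equation is
not yet a conservation law. If the target of $u$ is a symmetric space, Noether's
theorem turns it into a system of closed forms. Looking for a substitute in the
absence of symmetries, H\'elein asked in his book \cite{Hel} whether one can
always embed $V$ isometrically into a trivial bundle so that $\varphi$ becomes
closed. We follow the formulation recorded in \cite[Question~1]{Kah}.

When $\varphi$ is the identity of the tangent bundle, this is the isometric
immersion problem, solved by Nash in \cite{Nash56}. The closest earlier work on
the general question is due to Kahouadji. Using Cartan--K\"ahler theory, he
constructed in \cite{Kah} local solutions for real analytic nowhere vanishing
forms of degree one less than the dimension. His thesis \cite{KahThesis} applies
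the same method to $1$-forms and to anti-self-dual $2$-forms. For harmonic maps
from surfaces, Rivi\`ere found in \cite{Riv} conservation laws of a different
shape, which involve a non-orthogonal gauge and an auxiliary potential.

Here we consider smooth data and global solutions. Both positive and negative
answers occur, and the boundary between them is governed by the rank and the
degree of $\varphi$.

\subsection*{Generalized isometric embeddings}

All objects are of class $C^\infty$. Compact manifolds may have boundary, and
local statements concern interior points. Let $M$ be a manifold of dimension $m$
and $V\to M$ a Euclidean vector bundle of rank $n$ with a metric connection
$\nabla$. Let $\varphi$ be a $V$-valued $p$-form, where
$1\leqslant p\leqslant m-1$.

\begin{definition}
  A \emph{solution} of H\'elein's problem for $\varphi$ is a smooth family of
  linear isometric embeddings $\Psi_x\colon V_x\to\R^N$, for some $N$, such that
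  the $\R^N$-valued form $\Psi\varphi$ is closed.
\end{definition}

We denote by $\varphi^a$ the components of $\varphi$ in a local orthonormal
frame $(e_a)$, and we set $\Psi_a=\Psi e_a$. The \emph{rank} of $\varphi$ at $x$
is the dimension of the span of the $\varphi^a(x)$. We call $\varphi$
\emph{nondegenerate} if this span is $\Lambda^pT^*_xM$ for all $x$. This means
that $\varphi\colon\Lambda^pTM\to V$ is injective, as it is in Nash's theorem.

When $p=m-1$, a local volume form lets us write $\varphi^a=\iota_{X_a}\vol$ for
some vector fields $X_a$. The problem then asks for orthonormal vectors
$\Psi_a$ such that
\begin{equation}\label{eq:div}
  \sum_a\dv(\Psi_aX_a)=0 .
\end{equation}
A \emph{bracket of length $r$} is a vector field
$[X_{a_1},[X_{a_2},\dots,[X_{a_{r-1}},X_{a_r}]\dots]]$.

\begin{definition}
  A $V$-valued form of degree $m-1$ has \emph{finite type} if, near each point,
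  there is some $r\geqslant1$ such that every bracket of length $r+1$ is a linear
  combination, with smooth coefficients, of brackets of length at most $r$.
\end{definition}

This depends only on the module generated by the $X_a$, hence not on the frame
or the volume form. It holds under H\"ormander's condition that the brackets span
every tangent space. It also holds whenever the $X_a$ are real analytic, because
germs of analytic vector fields form a Noetherian module.

\begin{mainthm}
  Let $\varphi$ be a $V$-valued $p$-form on $M$ such that $d_\nabla\varphi=0$.
  \begin{enumerate}
    \item If $\varphi$ is nondegenerate, there is a solution near each point.
    \item Suppose $p=1$, or $p=m-1$, or $p=m-2$ and $m$ is odd. If $M$ is
      compact and $\varphi$ is nondegenerate, there is a solution on $M$. For
      every other pair $(m,p)$, there is a real analytic, covariantly closed,
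      nondegenerate $p$-form on the torus $\T^m$ which has no solution.
    \item If $p=m-1$ and $\varphi$ has rank at least two at $x$, there is a
      solution near $x$ with $N=4\lceil n/2\rceil$.
    \item If $p=m-1$, $M$ is compact, and $\varphi$ has finite type and rank at
      least two everywhere, there is a solution on $M$.
  \end{enumerate}
\end{mainthm}

In the last two parts the rank may vary from point to point, and the proofs do
not use the connection at all. In the second part, the degrees $1$ and $m-1$ also
follow from Nash's theorem, since every metric on $\Lambda^{m-1}TM$ is induced by
a Riemannian metric. What is new there is the additional family $p=m-2$, and the
fact that the list is complete.

\begin{cor}
  \begin{enumerate}
    \item Let $u\colon M\to M'$ be a smooth harmonic map, with $M$ oriented.
      Near each point where $du$ has rank at least two, there is an isometric
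      embedding $\Psi$ of $u^*TM'$ into a trivial bundle such that
      $\dv(\Psi\,du)=0$. If $M$ is compact, $u$ and the metrics are real
      analytic, and the rank is everywhere at least two, then $\Psi$ exists
      globally.
    \item Let $X_1,\dots,X_n$ be vector fields on a compact manifold with a
      volume form. Suppose they span at least a plane at each point and satisfy
      H\"ormander's condition. Then the sub-Laplacian
      $f\mapsto\sum_a\dv\big((X_af)X_a\big)$ equals $Y_1^2+\dots+Y_N^2$ for some
      divergence-free vector fields $Y_i$.
  \end{enumerate}
\end{cor}

\begin{proof}
  For the first statement take $\varphi=*du$. For the second, apply part~4 to
  $\varphi^a=\iota_{X_a}\vol$ and let $Y_i$ be the $i$-th component of
  $\sum_a\Psi_aX_a$. Then $\dv Y_i=0$ and
  $\sum_iY_i\otimes Y_i=\sum_aX_a\otimes X_a$, so the sub-Laplacian of $f$ is
  $\sum_i\dv\big((Y_if)Y_i\big)=\sum_iY_i^2f$.
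\end{proof}

Let us say what the theorem does not contain. Kahouadji's local solutions have
$N=n+(m-1)(n-1)$, and they also pull the trivial connection back to $\nabla$.
The problem does not require this and we do not impose it. His theorem allows
points where the rank drops to one, and we do not decide the smooth local problem
at such points. We give no bound on $N$ outside part~3. Finally, we have no
estimate of $\Psi$ in terms of the energy of $u$, so we claim nothing about
compactness of weakly harmonic maps.

\subsection*{Four examples without solution}

The first two examples are local and real analytic. Let $\Omega$ be a holomorphic
$k$-form on $\C^k$ and let $h=-|z|^2$. Take $V=\C$, with the metric connection
$d+\partial h-\bar\partial h$, and $\varphi=e^h\Omega$. Since
$d\varphi=\bar\partial h\wedge\varphi$ and $\partial h\wedge\varphi=0$, this form
is covariantly closed. Given a solution near $0$, set
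$U=e^h(\Psi_1-i\Psi_2)$. Then $\re(U\Omega)$ is closed and
$|U|^2=2e^{-2|z|^2}$.

\emph{A form with a zero.} Take $k=1$ and $\Omega=z\,dz$. Closedness means that
$zU_{\bar z}$ is real. The Taylor series of this function has no term in
$\bar z^2$, hence no term in $z^2$. So $U_{z\bar z}(0)=0$ and
$\partial_z\partial_{\bar z}|U|^2(0)\geqslant0$. But this derivative equals $-4$.

\emph{A form of constant rank two.} Take $k=2$ and $\Omega=dz_1\wedge dz_2$.
Separating types shows that $U$ is holomorphic. This is impossible since $|U|^2$
has a strict maximum at the origin.

We can multiply these examples by $dx_1\wedge\dots\wedge dx_{p-k}$ on
$\C^k\times\R^{m-2k}$. A solution for the product restricts to a solution on each
slice $\C^k\times\{x\}$. So the local problem has a negative answer for every
$1\leqslant p\leqslant m-1$, and constant rank does not help when
$2\leqslant p\leqslant m-2$.

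The other two examples show that part~4 needs both of its hypotheses on
$\varphi$. They have $n=p=2$ and live on $\T^3=(\R/2\pi\mathbb Z)^3$, with
coordinates $(x,y,z)$. A metric connection is given by a $1$-form $\omega$, and
$d_\nabla\varphi=0$ reads $\dv X_1+\omega(X_2)=0=\dv X_2-\omega(X_1)$.

\emph{A nowhere vanishing analytic form.} Take
\[
  X_1=(2+\sin z\cos x)(\partial_x+\sqrt2\,\partial_y),\qquad
  X_2=\sin z\,\partial_y,\qquad \omega=\sin x\,(dy-\sqrt2\,dx).
\]
On the torus $z=0$, equation~\eqref{eq:div} says that $\Psi_1$ is invariant under
an irrational flow, hence constant. The scalar product of~\eqref{eq:div} with
$\Psi_1$ gives $\sin z\,\big(\sin x+\langle\partial_y\Psi_1,\Psi_2\rangle\big)=0$.
By continuity the second factor vanishes on $z=0$ too, which is absurd.

\emph{A smooth form of rank two.} Take $X_1=\partial_x$,
$X_2=\partial_y+g\,\partial_z$ and $\omega=\partial_zg\,dx$, where
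$g=\sum_{k\geqslant1}\epsilon_k\chi_k(z)\tau_k(x,y)$. The bump functions $\chi_k$
have disjoint supports, with $\chi_k(0)=0$ and $\chi_k(1/k)=1$. The sequence
$\tau_k$ visits each element of the real Fourier basis of $\T^2$ infinitely
often, and $\epsilon_k>0$ decreases fast enough for $g$ to be smooth.
By~\eqref{eq:div}, the flux $\int g\Psi_2\,dx\,dy$ does not depend on $z$, so it
is zero. Hence $\Psi_2(\cdot,\cdot,1/k)$ is orthogonal to $\tau_k$. In the limit
all Fourier coefficients of $\Psi_2(\cdot,\cdot,0)$ vanish, contradicting
$|\Psi_2|=1$.

\paragraph{Outline}

Section~\ref{sec:tame} collects the standard analysis that we need.
Section~\ref{sec:waves} proves a general criterion for a tensor to be a sum of
squares of solutions of a linear equation. Section~\ref{sec:nondeg} deals with
nondegenerate forms and proves parts~1 and~2. Section~\ref{sec:codeg} proves
part~4 from the same criterion, and then part~3 by an independent argument.

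\section{Tame maps and the Nash--Moser theorem}\label{sec:tame}

Our reference for this section is Hamilton's survey \cite{Ham}. A \emph{section
space} is the space of smooth sections of a vector bundle over a compact
manifold, with its $C^k$ norms $\|\cdot\|_k$. Let $\Phi$ be a continuous map from
an open set of a section space to another section space. It is \emph{tame} if,
near each point, there is some $l$ such that
$\|\Phi(u)\|_k\leqslant C_k(1+\|u\|_{k+l})$ for all large $k$. It is \emph{smooth
tame} if it is smooth and it is tame together with all its derivatives. Nonlinear
differential operators are smooth tame, and so are compositions of smooth tame
maps \cite[Section~II.2]{Ham}.

\begin{theorem}[{Nash--Moser, see \cite[Theorem~III.1.1.3]{Ham}}]\label{thm:NM}
  Let $\Phi$ be a smooth tame map from an open set $\mathcal U$ of a section
  space to a section space. Suppose there is a smooth tame map
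  $(u,h)\mapsto R(u)h$, linear in $h$, such that $D\Phi(u)R(u)h=h$ for all
  $u\in\mathcal U$ and all $h$. Then $\Phi(\mathcal U)$ is open in the $C^\infty$
  topology.
\end{theorem}

In one application the right inverse will involve a system of transport
equations. We recall why its solution is tame.

\begin{lemma}\label{lem:transport}
  On $[-1,1]\times\T^{m-1}$, let $Y_1,Y_2$ be vector fields tangent to the tori,
  let $B$ be a $2\times2$ matrix of functions, and let $f=(f_1,f_2)$. The system
  \[
    \partial_tw_c+Y_cw_c+(Bw)_c=f_c\quad(c=1,2),\qquad w|_{t=-1}=0
  \]
  has a unique smooth solution, and the map $(Y,B,f)\mapsto w$ is smooth tame.
\end{lemma}

\begin{proof}
  The system is linear and symmetric hyperbolic, so existence and uniqueness are
  classical. Let $(Y,B)$ stay in a $C^1$-bounded set, and write $|\cdot|_k$ for
  the $C^k$ norm on a torus $\{t\}\times\T^{m-1}$. Differentiate the system up to
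  $k\geqslant1$ times along the tori, and integrate along the flow of
  $\partial_t+Y_c$. The Leibniz rule and the interpolation inequalities give
  \[
    |w(t)|_k\leqslant C_k\int_{-1}^t
    \Big(|w(s)|_k+\|f\|_k+\|(Y,B)\|_k\,|w(s)|_1\Big)\,ds .
  \]
  Gronwall's lemma, used first for $k=1$, bounds $|w(t)|_k$ by a multiple of
  $\|f\|_k+\|(Y,B)\|_k\|f\|_1$. The equation eliminates derivatives of $w$ with
  respect to $t$ without raising the total order of differentiation. By
  interpolation again, the same bound holds for $\|w\|_k$.

  Applied to differences of solutions, this estimate shows that the solution map
  is continuous and differentiable. Its derivative in the direction
  $(\dot Y,\dot B,\dot f)$ is the solution with right-hand side
  $\dot f_c-\dot Y_cw_c-(\dot Bw)_c$. By induction all its derivatives are tame.
\end{proof}

\section{Waves and sums of squares}\label{sec:waves}

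Let $E$ be a real vector bundle over a compact manifold $M$. We write
$s\cdot s'=\frac12(s\otimes s'+s'\otimes s)$ and $s^2=s\cdot s$, which are
sections of $S^2E$, and we extend this product $\C$-bilinearly.

The link with H\'elein's problem is as follows. The components of a bundle map
$\Psi\colon V\to\R^N$ have the form $\langle s_i,\cdot\rangle$ for sections $s_i$
of $V$, and $\Psi$ is a solution if and only if
\begin{equation}\label{eq:squares}
  \sum_is_i^2=\sum_ae_a^2\qquad\text{and}\qquad
  d\langle s_i,\varphi\rangle=0\text{ for all }i.
\end{equation}
So we must write a given tensor as a sum of squares of solutions of a linear
equation. We will see that it suffices to have enough oscillating solutions.

\begin{definition}
  Let $\Sol$ be a linear subspace of $\Gamma(E)$. A \emph{wave in $\Sol$} is a
  family of operators, indexed by $\lambda>0$ and acting on real functions $f$,
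  of the form
  \[
    T_\lambda f=e^{i\lambda\theta}\big(fw+\lambda^{-1}B_1f+\dots+\lambda^{-J}B_Jf\big),
  \]
  such that $\re T_\lambda f$ and $\im T_\lambda f$ always belong to $\Sol$. Here
  $\theta$ is a real function, the $B_j$ are linear differential operators with
  values in $E\otimes\C$, and $w$ is a section of $E$, called the
  \emph{amplitude}.
\end{definition}

If $w$ is an amplitude and $\chi$ is a function, then $\chi w$ is the amplitude
of $f\mapsto T_\lambda(\chi f)$. Waves play the role of the spirals of
\cite{Nash54}, and the values of their amplitudes play the role of the wave cone
in compensated compactness \cite{Tar}.

\begin{proposition}\label{prop:squares}
  Let $F$ be a subbundle of $S^2E$. Let $\Sol_1,\dots,\Sol_q$ be linear subspaces
  of $\Gamma(E)$ whose elements all have their square in $\Gamma(F)$. Let $w_j$
  be the amplitude of a wave in $\Sol_j$, and suppose the $w_j(x)^2$ span $F_x$
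  for every $x$. Then, for all positive functions $c_j$, the tensor
  $\sum_jc_jw_j^2$ is a finite sum of squares of elements of
  $\Sol_1\cup\dots\cup\Sol_q$.
\end{proposition}

The proof follows Nash's division into a perturbation step and an approximation
step \cite{Nash56,GR}. The linearized equation will be inverted by a differential
operator, in the spirit of \cite[Section~2.3]{Gro}. The first lemma does so at
one particular family of solutions.

\begin{lemma}\label{lem:inverse}
  Under the above hypotheses, there are finitely many linear differential
  operators $Q_\mu$, each mapping $C^\infty(M)$ into one of the $\Sol_j$, and
  sections $\ell_\mu$ of $F^*$, such that
  \[
    h=\sum_\mu Q_\mu(1)\cdot Q_\mu\big(\ell_\mu(h)\big)
    \qquad\text{for all }h\in\Gamma(F).
  \]
\end{lemma}

\begin{proof}
  Let $T$ be a wave with amplitude $w$. In the product
  $\overline{T_\lambda1}\cdot T_\lambda f$ the exponentials cancel. What remains
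  is a polynomial in $\lambda^{-1}$ of degree at most $2J$, with constant term
  $fw^2$. By Lagrange interpolation, this constant term is a fixed real linear
  combination of the values at $\lambda=1,\dots,2J+1$. Taking real parts, we get
  real numbers $\kappa_\lambda$ such that, for all $f$,
  \[
    fw^2=\sum_{\lambda=1}^{2J+1}\kappa_\lambda
    \big(\re T_\lambda1\cdot\re T_\lambda f+\im T_\lambda1\cdot\im T_\lambda f\big).
  \]
  Each term has the form $Q(1)\cdot Q(\kappa_\lambda f)$. Since the $w_j^2$ span
  $F$, there are sections $\ell'_j$ of $F^*$ such that $h=\sum_j\ell'_j(h)w_j^2$
  for all $h$. It remains to apply the above formula to each summand.
\end{proof}

The second lemma moves this identity to an open set of families. We call a tuple
of functions $u=(u_1,\dots,u_K)$ \emph{$l$-free} if the $l$-jets of the $u_k$
span $J^l_x(M,\R)$ at every $x$. This is an open condition. It is satisfied by
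the monomials of degree at most $l$ in the coordinates of an embedding of $M$.

\begin{lemma}\label{lem:transfer}
  One can associate to each $2r$-free tuple $u$ functions $a_1(u),\dots,a_K(u)$,
  given by nonlinear differential operators, such that
  \[
    \sum_kQ(u_k)\cdot Q\big(a_k(u)f\big)=Q(1)\cdot Q(f)
  \]
  for every function $f$ and every linear differential operator
  $Q\colon C^\infty(M)\to\Gamma(E)$ of order at most $r$.
\end{lemma}

\begin{proof}
  Let $a(x)\in\R^K$ be the solution of least Euclidean norm of
  $\sum_ka_k(x)\,j^{2r}_xu_k=j^{2r}_x1$. It depends smoothly on $x$ and on the
  $2r$-jet of $u$ at $x$. In a chart, set
  $S_{\alpha,\beta}=\sum_k\partial^\alpha u_k\,\partial^\beta a_k$. We have
  $S_{0,0}=1$ and $S_{\alpha,0}=0$ for $0<|\alpha|\leqslant2r$. Moreover
  \[
    S_{\alpha,\beta+1_i}=\partial_iS_{\alpha,\beta}-S_{\alpha+1_i,\beta},
  \]
  where $1_i$ is the $i$-th unit multi-index. By induction on $|\beta|$, we get
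  $S_{\alpha,\beta}=0$ whenever $0<|\alpha|+|\beta|\leqslant2r$. The Leibniz rule
  then gives
  $\sum_k\partial^\alpha u_k\,\partial^\beta(a_kf)=(\partial^\alpha1)(\partial^\beta f)$
  for $|\alpha|,|\beta|\leqslant r$. Expanding $Q$ in the chart finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:squares}]
  Let $\mathcal C\subset\Gamma(F)$ be the set of finite sums of squares of
  elements of $\bigcup_j\Sol_j$. It is a convex cone. We first prove that it has
  an interior point.

  Let $r$ bound the orders of the operators $Q_\mu$ of Lemma~\ref{lem:inverse}.
  Let $\mathcal U$ be the set of families $u=(u_{\mu k})$ such that each
  $u_\mu=(u_{\mu1},\dots,u_{\mu K})$ is $2r$-free. This set is open, and it is
  not empty for large $K$. Set $\Phi(u)=\sum_{\mu,k}(Q_\mu u_{\mu k})^2$, so that
  \[
    D\Phi(u)v=2\sum_{\mu,k}Q_\mu u_{\mu k}\cdot Q_\mu v_{\mu k}.
  \]
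  By the two lemmas, $v_{\mu k}=\frac12a_k(u_\mu)\ell_\mu(h)$ solves
  $D\Phi(u)v=h$. Both $\Phi$ and this right inverse are differential operators,
  so Theorem~\ref{thm:NM} shows that $\Phi(\mathcal U)$ is open. As
  $\Phi(\mathcal U)\subset\mathcal C$, the cone $\mathcal C$ has an interior
  point $G_*$.

  Now let $G=\sum_jc_jw_j^2$, and write $G_*=\sum_jc^*_jw_j^2$ with smooth
  coefficients. Since $M$ is compact, we can fix $t>0$ such that all the
  functions $c_j-tc_j^*$ are positive. Let $f_j$ be their square roots and let
  $T^j$ be a wave in $\Sol_j$ with amplitude $w_j$. The tensor
  \[
    G_\lambda=\sum_j\Big((\re T^j_\lambda f_j)^2+(\im T^j_\lambda f_j)^2\Big)
    =\sum_j\overline{T^j_\lambda f_j}\cdot T^j_\lambda f_j
  \]
  belongs to $\mathcal C$. It is a polynomial in $\lambda^{-1}$ with smooth
  coefficients and constant term $G-tG_*$. So $(G-G_\lambda)/t$ tends to $G_*$ in
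  the $C^\infty$ topology, and belongs to $\mathcal C$ for large $\lambda$. Hence
  $G$ belongs to $\mathcal C$.
\end{proof}

For global statements we will use the following consequence.

\begin{cor}\label{cor:all}
  Let $\Sol$ be a linear subspace of $\Gamma(E)$. Suppose every vector in every
  fiber $E_x$ is the value at $x$ of the amplitude of some wave in $\Sol$. Then
  every positive definite section $G$ of $S^2E$ is a finite sum of squares of
  elements of $\Sol$.
\end{cor}

\begin{proof}
  Fix $x$ and a basis $(b_i)$ of $E_x$. The squares of the vectors $b_i+b_j$,
  $i\leqslant j$, form a basis of $S^2E_x$ and have a positive definite sum.
  After applying an automorphism of $E_x$, this sum is $G(x)$. Extend these
  vectors to amplitudes. Near $x$ their squares still form a basis, in which $G$
  has positive coefficients.

  We thus get a finite open cover $(U_l)$ of $M$, with
  $G=\sum_jc_{lj}w_{lj}^2$ and $c_{lj}>0$ on $U_l$. Choose functions $\chi_l$
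  supported in $U_l$ such that $\sum_l\chi_l^2=1$. The sections
  $\chi_l\sqrt{c_{lj}}\,w_{lj}$ are amplitudes, and their squares span $S^2E$ and
  add up to $G$. So Proposition~\ref{prop:squares} applies with $F=S^2E$.
\end{proof}

\section{Nondegenerate forms}\label{sec:nondeg}

\subsection{Existence of solutions}

Let $\varphi$ be nondegenerate. We take $E=\Lambda^pT^*M$ and
$G=\sum_a(\varphi^a)^2$. This is a positive definite section of $S^2E$ which does
not depend on the frame.

It is enough to write $G=\sum_i\alpha_i^2$ with closed forms $\alpha_i$. Indeed,
the bundle map $s\mapsto\langle s,\varphi\rangle$ from $V$ to $E$ is onto. Let
$V_0$ be its kernel and let $s_i$ be the preimage of $\alpha_i$ in $V_0^\perp$.
Then $\sum_is_i^2$ is the sum of the squares of an orthonormal frame of
$V_0^\perp$. To obtain~\eqref{eq:squares}, we add the sections of $V_0$ given by
any isometric embedding of $V_0$ into a trivial bundle.

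For every function $\theta$ and every $(p-1)$-form $\beta$, the formula
\begin{equation}\label{eq:wave}
  T_\lambda f=\frac1{i\lambda}\,d\big(e^{i\lambda\theta}f\beta\big)
  =e^{i\lambda\theta}\Big(f\,d\theta\wedge\beta+\frac1{i\lambda}\,d(f\beta)\Big)
\end{equation}
defines a wave in the space of closed forms, with amplitude $d\theta\wedge\beta$.

\begin{proof}[Proof of the existence statement in part 2]
  By~\eqref{eq:wave} and Corollary~\ref{cor:all}, it suffices to prove that every
  $p$-covector $\alpha$ has the form $\xi\wedge\beta$. Equivalently, we need a
  covector $\xi\neq0$ such that $\xi\wedge\alpha=0$. This is clear if $p=1$. In
  the other cases, $\alpha=\iota_b\vol$ where $b$ is a vector in dimension at
  least two or a bivector in odd dimension. In both cases $\iota_\xi b=0$ for
  some $\xi\neq0$, and then $\xi\wedge\alpha=0$.
\end{proof}

In a general degree, the squares of these amplitudes need not span $S^2E$. Write
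$\Lambda^p=\Lambda^p(\R^m)^*$. Let $\pi\colon S^2\Lambda^p\to\Lambda^{2p}$ be the
linear map such that $\pi(\alpha^2)=\alpha\wedge\alpha$, and let $F$ be its
kernel. Note that $\pi=0$ when $p$ is odd.

\begin{lemma}\label{lem:span}
  The space $F$ is spanned by the squares $(\xi\wedge\beta)^2$, where $\xi$ has
  degree one. If $p$ is even, it is spanned by the squares
  $(\xi\wedge\eta\wedge\gamma)^2$, where $\xi$ and $\eta$ have degree one.
\end{lemma}

\begin{proof}
  All these squares lie in $F$. Let $A$ be a symmetric bilinear form on
  $\Lambda^p$ which vanishes on the squares of the first kind. Polarization gives
  $A(\xi\wedge\beta,\xi\wedge\beta')=0$. As a function of $2p$ covectors, $A$ is
  therefore alternating in the arguments number $1$ and $p+1$. It is also
  alternating in the first $p$ arguments and in the last $p$. The corresponding
  transpositions generate the symmetric group, so
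  $A(\alpha,\alpha')=\ell(\alpha\wedge\alpha')$ for some linear form $\ell$.
  Hence $A$ vanishes on $F$, which proves the first statement.

  Suppose now that $p$ is even and $A$ vanishes on the squares of the second
  kind. For fixed $\xi$, apply the first statement in the odd degree $p-1$ to
  $(\beta,\beta')\mapsto A(\xi\wedge\beta,\xi\wedge\beta')$. It shows that this
  form is zero. So $A$ vanishes on the squares of the first kind, hence on $F$.
\end{proof}

Locally, the missing directions are supplied by forms which do not oscillate.

\begin{proof}[Proof of part 1]
  We work near the origin of $\R^m$. Lemma~\ref{lem:span} gives constant forms
  $w_j$ whose squares are a basis of $F$. If $p$ is odd, they are amplitudes of
  waves~\eqref{eq:wave} in the space $\Sol_j$ of all closed $p$-forms. If $p$ is
  even, we take $w_j=\xi_j\wedge\eta_j\wedge\gamma_j$ and let $\Sol_j$ be the
  space of closed $p$-forms divisible by $\xi_j$. Their squares lie in $F$. The
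  exterior product of $\xi_j$ with a wave~\eqref{eq:wave} of amplitude
  $\eta_j\wedge\gamma_j$ is a wave in $\Sol_j$ with amplitude $w_j$.

  The form $\pi(G)=\sum_a\varphi^a\wedge\varphi^a$ is closed, because $\nabla$ is
  metric and $d_\nabla\varphi=0$. The radial homotopy formula gives
  \[
    \pi(G)-\pi(G(0))=\sum_Id\kappa_I\wedge dx_I,
  \]
  where $I$ runs over increasing multi-indices of length $2p-1$ and
  $\kappa_I=O(|x|^2)$. If $p$ is odd or $2p>m$, we take this sum to be empty.
  Split $dx_I=dx_{I'}\wedge dx_{I''}$, with $I'$ of length $p-1$, and set
  \[
    \alpha_I=\epsilon\,dx_{I''}+\frac1{2\epsilon}\,d\kappa_I\wedge dx_{I'} .
  \]
  These forms are closed. They satisfy $\alpha_I(0)=\epsilon\,dx_{I''}$ and,
  since $p$ is even, $\alpha_I\wedge\alpha_I=d\kappa_I\wedge dx_I$.

  For small $\epsilon>0$, the constant tensor
  $H=G(0)-\sum_I\alpha_I(0)^2-\epsilon\sum_jw_j^2$ is positive definite. It is
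  then a sum of squares of constant forms, and $\pi(H)=\pi(G(0))$. The remainder
  $G'=G-H-\sum_I\alpha_I^2$ satisfies $\pi(G')=0$ and
  $G'(0)=\epsilon\sum_jw_j^2$. So $G'=\sum_jc_jw_j^2$, with $c_j>0$ on a small
  closed ball. By Proposition~\ref{prop:squares}, $G'$ is a sum of squares of
  closed forms on this ball, and so is $G$.
\end{proof}

\subsection{The global obstruction}

We now finish the proof of part~2. The remaining pairs $(m,p)$ are those where
$p$ is even and $2\leqslant p\leqslant m-2$, or $p$ is odd and
$3\leqslant p\leqslant m-3$. In these degrees there is a direction $\sigma$ in
which closed forms cannot oscillate. We will make $G$ large and non-constant in
this direction, and small in all others.

\begin{lemma}\label{lem:sigma}
  For these pairs $(m,p)$, there is some $\sigma\in\Lambda^p$ such that
  $dx_1\wedge\sigma\wedge\sigma=0$, and $\xi\wedge\sigma\neq0$ for every real
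  covector $\xi\neq0$.
\end{lemma}

\begin{proof}
  If $p$ is even, set $l=p+2$ and
  $b=\partial_1\wedge\partial_2+\dots+\partial_{l-1}\wedge\partial_l$. If $p$ is
  odd, set $l=p+3$, which is even and at least $6$, and
  \[
    b=\partial_1\wedge(\partial_2\wedge\partial_3+\dots+\partial_{l-4}\wedge\partial_{l-3})
      +\partial_{l-2}\wedge\partial_{l-1}\wedge\partial_l .
  \]
  In both cases $l\leqslant m$, and $\iota_\xi b\neq0$ for every non-zero $\xi$
  in the span of $dx_1,\dots,dx_l$. So
  $\sigma=\iota_b(dx_1\wedge\dots\wedge dx_l)$ satisfies $\xi\wedge\sigma\neq0$
  for these $\xi$. If $\xi$ involves some $dx_j$ with $j>l$, the term
  $dx_j\wedge\sigma$ cannot cancel. Finally, $\sigma\wedge\sigma=0$ if $p$ is
  odd, and $dx_1\wedge\sigma\wedge\sigma$ is a form of degree $2p+1>l$ on $\R^l$
  if $p$ is even.
\end{proof}

Complete $\sigma_0=\sigma$ to a basis $\sigma_0,\dots,\sigma_q$ of $\Lambda^p$.
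On $\T^m$, take $V=\R^{q+1}$ and $\varphi^a=f_a\sigma_a$, where
\[
  f_0=f=2+\cos x_1,\qquad f_1=\dots=f_q=\epsilon>0 .
\]
This form is real analytic and nondegenerate.

\begin{lemma}
  The form $\varphi$ is covariantly closed for some real analytic metric
  connection.
\end{lemma}

\begin{proof}
  We claim that there are constant covectors $\tau_{ab}=-\tau_{ba}$ such that
  $\sum_b\tau_{ab}\wedge\sigma_b=\delta_{a0}\,dx_1\wedge\sigma$ for all $a$. We
  argue by duality. Let $A_a$ be linear forms on $\Lambda^{p+1}$ such that
  $\sum_{a,b}A_a(\tau_{ab}\wedge\sigma_b)=0$ for every skew-symmetric $\tau$. We
  must prove that $A_0(dx_1\wedge\sigma)=0$.

  Define a bilinear form on $\Lambda^{p+1}\times\Lambda^p$ by
  $A(\cdot,\sigma_a)=A_a$. The assumption says that
  $A(\xi\wedge\alpha,\alpha')=A(\xi\wedge\alpha',\alpha)$. As a function of
  $2p+1$ covectors, $A$ is therefore alternating in the first $p+1$ arguments,
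  and also in the first argument together with the last $p$. So it is totally
  alternating, and $A(dx_1\wedge\sigma,\sigma)$ is a linear function of
  $dx_1\wedge\sigma\wedge\sigma$, which is zero. This proves the claim.

  The forms $\omega_{ab}=-\frac{f\,\partial_1f}{f_af_b}\,\tau_{ab}$ are
  skew-symmetric in $(a,b)$ and satisfy
  $d\varphi^a+\sum_b\omega_{ab}\wedge\varphi^b=0$.
\end{proof}

\begin{lemma}
  If $\epsilon$ is small enough then $\varphi$ has no solution on $\T^m$.
\end{lemma}

\begin{proof}
  Suppose $f\Psi_0\,\sigma+\epsilon\sum_{a\geqslant1}\Psi_a\,\sigma_a$ is closed,
  where the $\Psi_a$ are unit vectors. For each non-zero frequency $k$, seen as a
  covector, the Fourier coefficients satisfy
  \[
    \widehat{f\Psi_0}(k)\otimes(k\wedge\sigma)
    =-\epsilon\sum_{a\geqslant1}\widehat{\Psi_a}(k)\otimes(k\wedge\sigma_a).
  \]
  By Lemma~\ref{lem:sigma}, $|k\wedge\sigma|/|k|$ has a positive lower bound.
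  Hence
  $|\widehat{f\Psi_0}(k)|^2\leqslant C\epsilon^2\sum_{a\geqslant1}|\widehat{\Psi_a}(k)|^2$,
  where $C$ depends only on the $\sigma_a$. Let $v$ be the mean value of
  $f\Psi_0$. For the normalized measure, Parseval's identity gives
  \[
    \tfrac12\leqslant\big\|f-|v|\big\|_{L^2}^2
    \leqslant\|f\Psi_0-v\|_{L^2}^2\leqslant Cq\epsilon^2 .
  \]
  This is impossible for small $\epsilon$.
\end{proof}

\section{Forms of degree \texorpdfstring{$m-1$}{m-1}}\label{sec:codeg}

Given a volume form and a vector field $Z$, we write
$D_Zf=\dv(fZ)=Zf+f\dv Z$. The identity $\dv[Y,Z]=Y\dv Z-Z\dv Y$ gives
\begin{equation}\label{eq:comm}
  D_{[Y,Z]}=D_YD_Z-D_ZD_Y .
\end{equation}

\subsection{The global problem}

Under the hypotheses of part~4, let $\Sol$ be the space of sections $s$ of $V$
such that $\langle s,\varphi\rangle$ is closed. By~\eqref{eq:squares} and
Corollary~\ref{cor:all}, part~4 follows from the next proposition. The point is
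that the usual asymptotic expansion of an oscillating solution can be stopped
after finitely many terms with no error.

\begin{proposition}
  Every $v\in V_x$ is the value at $x$ of the amplitude of a wave in $\Sol$.
\end{proposition}

\begin{proof}
  We work in a small neighborhood $U$ of $x$, with a frame and a volume form. For
  a section $s=\sum_as_ae_a$, set $X_s=\sum_as_aX_a$ and $Ls=\dv X_s$. The
  equation defining $\Sol$ is $Ls=0$.

  Since the $X_a(x)$ span at least a plane, some covector vanishes on $X_v$ but
  not on all the $X_a(x)$. Let $\theta$ be a function on $M$ with this
  differential at $x$. After shrinking $U$, there is a section $y$ such that
  $Y=X_y$ satisfies $Y\theta=1$. Extend $v$ to a section $\tilde v$ with compact
  support in $U$, and set $w=\tilde v-(X_{\tilde v}\theta)\,y$. Then $w(x)=v$ and
  $X_w\theta=0$.

  Let $r$ be given by the finite type condition. Let $Z_1,\dots,Z_K$ be the
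  brackets of length at most $r$, numbered so that $Z_a=X_a$ for $a\leqslant n$.
  For $u\colon U\to\C^K$, set $\mathbf Du=\sum_kD_{Z_k}u_k$. This operator
  extends $L$.

  We claim that $\mathbf D=LP$ for some differential operator $P$ of order at
  most $r-1$. Indeed $D_{X_a}f=L(fe_a)$. If $D_Z=LP_Z$, then~\eqref{eq:comm}
  gives
  \[
    D_{[X_a,Z]}f=L\big((D_Zf)\,e_a-P_ZD_{X_a}f\big).
  \]
  The claim follows by induction on the length of brackets.

  Next, \eqref{eq:comm} shows that, for every function $g$, the vector field
  \[
    W_k(g)=(D_Yg)\,Z_k-(D_{Z_k}g)\,Y+g\,[Y,Z_k]
  \]
  is divergence-free. By the finite type condition, $[Y,Z_k]$ is a combination of
  the $Z_l$ with smooth coefficients, and so is $Y$. Hence there is a first order
  differential operator $R$, acting on $\C^K$-valued functions, such that
  $i\sum_kW_k(u_k)=\sum_l(Ru)_lZ_l$. Since $Y\theta=1$,
  \[
    \frac1{i\lambda}W_k(e^{i\lambda\theta}u_k)
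    =e^{i\lambda\theta}\Big(u_kZ_k-u_k(Z_k\theta)\,Y-\frac i\lambda W_k(u_k)\Big).
  \]
  Take the divergence and sum over $k$. With $b(u)=\sum_ku_k\,Z_k\theta$, we get
  \[
    \mathbf D(e^{i\lambda\theta}u)
    =L\big(e^{i\lambda\theta}b(u)\,y\big)+\lambda^{-1}\mathbf D(e^{i\lambda\theta}Ru).
  \]

  Given a real function $f$, let $u=(fw_1,\dots,fw_n,0,\dots,0)$, where the $w_a$
  are the components of $w$. Then $b(u)=0$ and
  $\mathbf D(e^{i\lambda\theta}u)=L(e^{i\lambda\theta}fw)$. We apply the last
  identity $r$ times and then use $\mathbf D=LP$. This shows that
  \[
    T_\lambda f=e^{i\lambda\theta}\Big(fw-\sum_{j=1}^{r-1}\lambda^{-j}\,b(R^ju)\,y\Big)
    -\lambda^{-r}P\big(e^{i\lambda\theta}R^ru\big)
  \]
  satisfies $LT_\lambda f=0$. Since $P$ has order less than $r$, the last term is
  $e^{i\lambda\theta}$ times a polynomial in $\lambda^{-1}$ without constant
  term, whose coefficients are differential operators in $f$. Everything is
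  supported in the support of $w$, so it extends by zero to $M$. As $L$ is real,
  $T$ is a wave in $\Sol$ with amplitude $w$.
\end{proof}

\subsection{The local problem}

Without the finite type condition, the previous construction cannot be stopped.
We integrate transport equations instead, starting from a flat torus in $\R^4$.
For $m=2$, the next lemma amounts to Poznyak's theorem that surfaces have local
isometric immersions into $\R^4$ \cite{Poz}. In higher dimension the plane field
spanned by $X_1$ and $X_2$ is arbitrary, and the proof never takes their bracket.

\begin{lemma}\label{lem:pair}
  Let $X_1,X_2$ be vector fields on $\R^m$ which are linearly independent at the
  origin. Near the origin, there are orthonormal $\R^4$-valued maps
  $\Psi_1,\Psi_2$ such that $D_{X_1}\Psi_1+D_{X_2}\Psi_2=0$.
\end{lemma}

\begin{proof}
  Choose linear coordinates $(t,y,\dots)$ in which the vectors $X_a(0)$ are
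  $X_1^0=\partial_t+\partial_y$ and $X_2^0=\partial_t-\partial_y$. A dilation
  transforms the equation into the same equation for the fields
  $x\mapsto X_a(\epsilon x)$. Let $\chi$ be a cut-off function equal to $1$ near
  the origin. The fields $X_a^0+\chi(x)\big(X_a(\epsilon x)-X_a^0\big)$ are
  defined on $[-1,1]\times\T^{m-1}$, where they tend to $X_a^0$ in the $C^\infty$
  topology. So it suffices to solve the equation on this compact manifold for all
  pairs $X$ close to $X^0$.

  For $X^0$ itself, we identify $\R^4$ with $\C^2$ and use the solution
  \[
    \Psi_1^0=\big(e^{i(t-y)},0\big),\qquad\Psi_2^0=\big(0,e^{i(t+y)}\big).
  \]
  Consider the differential operator
  \[
    \Phi(X,\Psi)=\Big(X,\ D_{X_1}\Psi_1+D_{X_2}\Psi_2,\
    \big(\langle\Psi_a,\Psi_b\rangle\big)_{a,b}\Big),
  \]
  whose last component is a symmetric matrix. We have
  $\Phi(X^0,\Psi^0)=(X^0,0,\mathrm{Id})$. By Theorem~\ref{thm:NM}, it is enough
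  to find a smooth tame right inverse of $D\Phi$ near $(X^0,\Psi^0)$. The
  variation of $X$ is prescribed by the first component, and we move its
  contribution to the right-hand side. We are left with the equations
  \[
    D_{X_1}v_1+D_{X_2}v_2=f,\qquad
    \langle\Psi_a,v_b\rangle+\langle\Psi_b,v_a\rangle=h_{ab}.
  \]
  There is a unique $v'$ with values in the span of $\Psi_1,\Psi_2$ such that
  $\langle\Psi_a,v'_b\rangle=h_{ab}/2$. Subtracting it and changing $f$, we may
  assume $h=0$.

  Let $\nu_1,\nu_2$ be the last two vectors produced by the Gram--Schmidt process
  from $\Psi_1,\Psi_2,i\Psi_1^0,i\Psi_2^0$. We look for
  $v_b=v_{b1}\nu_1+v_{b2}\nu_2$, which takes care of the second equation. Taking
  scalar products with the $\Psi_a$ and the $\nu_c$, the first equation becomes
  \begin{align}
    -\sum_b\langle X_b\Psi_a,v_b\rangle&=\langle\Psi_a,f\rangle
      &&(a=1,2),\label{eq:tan}\\
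    X_1v_{1c}+X_2v_{2c}+(\text{terms of order zero in }v)&=\langle\nu_c,f\rangle
      &&(c=1,2).\label{eq:nor}
  \end{align}
  At $(X^0,\Psi^0)$, the left-hand sides of~\eqref{eq:tan} are $-2v_{21}$ and
  $-2v_{12}$. Near this point, \eqref{eq:tan} therefore expresses $v_{21}$ and
  $v_{12}$ as pointwise linear functions of $f$ and $w=(v_{11},v_{22})$, in which
  $w$ has small coefficients. Substituting into~\eqref{eq:nor} gives
  \[
    A_1\,X_1w+A_2\,X_2w+Bw=f',
  \]
  where $A_1$ is close to $\operatorname{diag}(1,0)$ and $A_2$ is close to
  $\operatorname{diag}(0,1)$.

  Multiply by $(A_1+A_2)^{-1}$. The principal part becomes
  $A\,X_1w+(\mathrm{Id}-A)\,X_2w$, with $A$ close to $\operatorname{diag}(1,0)$.
  Such a matrix has simple real eigenvalues, $\mu_1$ near $1$ and $\mu_2$ near
  $0$, and a basis of eigenvectors depending smoothly on $A$. In this basis the
  principal part is diagonal, with entries $\mu_cX_1+(1-\mu_c)X_2$. These vector
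  fields are close to $X_c^0$, so they have a positive component along
  $\partial_t$. After dividing by it, we have a system as in
  Lemma~\ref{lem:transport}, which we solve with zero initial data.

  The coefficients of this system, its right-hand side, and the formulas
  recovering $v$ from its solution are all given by differential operators.
  Hence the resulting right inverse is smooth tame.
\end{proof}

\begin{proof}[Proof of part 3]
  If $n$ is odd, we add to $V$ a trivial line on which $\varphi$ has no
  component. So we may assume $n$ is even. Use a chart centered at $x$ and its
  volume form, and rotate the frame by a constant element of $SO(n)$. For each
  $j$, the rotations which make $X_{2j-1}(x)$ and $X_{2j}(x)$ dependent form a
  real analytic subset of the connected group $SO(n)$. This subset is proper
  because the rank is at least two, so it is nowhere dense. Hence some rotation
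  makes all these $n/2$ pairs independent. We apply Lemma~\ref{lem:pair} to each
  pair, using mutually orthogonal copies of $\R^4$. The resulting vectors
  $\Psi_1,\dots,\Psi_n$ are orthonormal and satisfy~\eqref{eq:div}.
\end{proof}

\begin{thebibliography}{Ham82}

\bibitem[Gro86]{Gro}
M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[GR70]{GR}
M.~Gromov and V.~Rokhlin, Embeddings and immersions in Riemannian geometry,
\emph{Russian Math. Surveys} 25:5 (1970), 1--57.

\bibitem[Ham82]{Ham}
R.~Hamilton, The inverse function theorem of Nash and Moser,
\emph{Bull. Amer. Math. Soc.} 7 (1982), 65--222.

\bibitem[H\'el02]{Hel}
F.~H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, second
edition, Cambridge Tracts in Mathematics 150, 2002. First French edition, 1996.

\bibitem[Kah09]{KahThesis}
N.~Kahouadji, \emph{Lois de conservation et plongements isom\'etriques
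g\'en\'eralis\'es}, PhD thesis, Universit\'e Paris Diderot, 2009.

\bibitem[Kah11]{Kah}
N.~Kahouadji, Construction of local conservation laws by generalized isometric
embeddings of vector bundles, \emph{Asian J. Math.} 15 (2011), 521--538.

\bibitem[Nas54]{Nash54}
J.~Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem[Nas56]{Nash56}
J.~Nash, The imbedding problem for Riemannian manifolds,
\emph{Ann. of Math.} 63 (1956), 20--63.

\bibitem[Poz73]{Poz}
E.~Poznyak, Isometric immersions of two-dimensional Riemannian metrics in
Euclidean space, \emph{Russian Math. Surveys} 28:4 (1973), 47--77.

\bibitem[Riv07]{Riv}
T.~Rivi\`ere, Conservation laws for conformally invariant variational problems,
\emph{Invent. Math.} 168 (2007), 1--22.

\bibitem[Tar79]{Tar}
L.~Tartar, Compensated compactness and applications to partial differential
equations, in \emph{Nonlinear analysis and mechanics: Heriot-Watt Symposium IV},
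Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
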